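\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aa}{{\mathcal A}}

\begin{document}

\title{\scshape A short proof of a lower bound for the star discrepancy of sequences in the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Schmidt, the star discrepancy of every sequence in $[0,1)$ satisfies $\limsup N D_N^*/\log N\ge c$ with an absolute constant $c>0$. Larcher gave the bound $c^*\ge 0.0646363\ldots$ for the best such constant $c^*$, and Larcher and Puchhammer raised it to $0.065664679\ldots$. We give a short proof, using only calculus, of the stronger estimate $c^*\ge 1/(4\pi)=0.0795774\ldots$.
\end{abstract}

\section{Introduction and statement of the result}\label{sec1}

For a sequence $w=x_1,x_2,\ldots$ in $[0,1)$ write $\Aa_n(x):=\#\{1\le i\le n \mid x_i<x\}$. The discrepancy function and the star discrepancy of its first $n$ terms are
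$$ D_n(x):=\Aa_n(x)-nx \qquad\text{and}\qquad D_n^*:=\frac1n\sup_{x\in[0,1]}|D_n(x)| .$$
Schmidt \cite{Schmidt} proved in 1972 that the one-dimensional star discrepancy constant
$$ c^*:=\inf_w\,\limsup_{N\to\infty}\frac{N D_N^*(w)}{\log N} $$
is positive. A construction of Ostromoukhov \cite{Ostromoukhov}, which refines work of Faure, shows that $c^*\le 0.222\ldots$. The lower bound $0.06015\ldots$ of B\'ejian \cite{Bejian} was improved to $0.0646363\ldots$ by Larcher \cite{Larcher} and to $0.065664679\ldots$ by Larcher and Puchhammer \cite{LP}. We know of no better one.

Our purpose is to give a simpler proof of Larcher's theorem. The argument also yields a larger constant.

\begin{theorem}\label{theo1}
There is an absolute constant $C$ such that for all $N\ge3$ and all $x_1,\ldots,x_N\in[0,1)$
\begin{equation}\label{main}
\max_{1\le n\le N} nD_n^*\ \ge\ \frac{\log N}{4\pi}-C\log\log N .
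\end{equation}
In particular,
$$ c^*\ge\frac1{4\pi}=0.0795774\ldots $$
\end{theorem}

We keep the basic idea of Liardet \cite{Liardet}, which also underlies the work of Tijdeman and Wagner \cite{TW} and the papers \cite{Larcher,LP}: maximise $D_n(x)$ over a window of indices $n$, integrate over $x$, and use the slopes and the unit jumps of the $D_n$ to show that the result grows with the window. In \cite{Larcher,LP} the gain at each step comes from an extremal problem for piecewise linear functions, whose analysis takes up most of these papers.

Here we replace the window by a quadratic penalty. The gain is then an explicit derivative, and completing a square takes the place of the extremal problem. The penalised maximum is a classical object, known as the Hopf--Lax formula \cite[Section 3.3]{Evans} or, up to sign, the Moreau envelope \cite{Moreau}. The way we complete the square is modelled on the usual proof of Hardy's inequality. No result from the literature is needed.

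Section \ref{sec2} contains three lemmas, and Section \ref{sec3} combines them.

\section{Auxiliary results}\label{sec2}

In this section $x_1,\ldots,x_N$ are distinct points of $(0,1)$. Put $D_0:=0$ and $B:=\max_{1\le n\le N}nD_n^*$. For $x\in[0,1]$, $u\in[0,N]$ and $t>0$ define
$$ M(x,u,t):=\max_{n\in\{0,1,\ldots,N\}}\left(D_n(x)-\frac{(n-u)^2}{2t}\right), \qquad \nu(x,u,t):=n(x,u,t)-u ,$$
where $n(x,u,t)$ is the largest index attaining the maximum. One may think of a window with centre $u$ and width about $\sqrt t$.

We write $M_j^\pm$, $n_j^\pm$, $\nu_j^\pm$ for the functions of $(u,t)$ obtained when $D_n(x)$ is replaced by the one-sided limit $D_n(x_j^\pm)$. Passing from $x_j^-$ to $x_j^+$ adds $1$ to the terms with $n\ge j$ and leaves the others unchanged. Hence for each $(u,t)$ one of the following holds:
\begin{itemize}
\item[(a)] $n_j^-=n_j^+<j$ and $M_j^+=M_j^-$;
\item[(b)] $n_j^-=n_j^+\ge j$ and $M_j^+=M_j^-+1$;
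\item[(c)] $n_j^-<j\le n_j^+$, that is, $\nu_j^-<j-u\le\nu_j^+$.
\end{itemize}
In all cases $\nu_j^-\le\nu_j^+$. We denote the region between these two graphs by
$$ \Omega_j(t):=\{(u,y)\mid 0\le u\le N,\ \nu_j^-(u,t)<y<\nu_j^+(u,t)\} $$
and put
$$ E_j(t):=\iint_{\Omega_j(t)}y^2\,dy\,du=\frac13\int_0^N\left((\nu_j^+)^3-(\nu_j^-)^3\right)du\ \ge\ 0 .$$

\begin{lemma}\label{lem1}
The following statements hold for $M,\nu$, and likewise for $M_j^\pm,\nu_j^\pm$.
\begin{itemize}
\item[i)] $M$ is locally Lipschitz in $(u,t)$, uniformly in $x$. For given $x$ and $t$ and all but finitely many $u$,
$$ \partial_uM=\frac{\nu}{t},\qquad \partial_tM=\frac{\nu^2}{2t^2} .$$
\item[ii)] We have $\nu^2\le 4Bt+\frac14$. For $t=1$ we also have $|\nu|\le\frac52$.
\end{itemize}
\end{lemma}

\begin{proof}
$M$ is the maximum of finitely many smooth functions of $(u,t)$ whose derivatives do not depend on $x$. For given $x$ and $t$, any two of them agree for at most one $u$. Where the maximiser is unique it is locally constant, and i) follows by differentiating the maximal term.

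For ii), compare $n=n(x,u,t)$ with an integer $m$ nearest to $u$. This gives
$$\nu^2\le\tfrac14+2t\,(D_n(x)-D_m(x)).$$
The difference in brackets is at most $2B$, which is the first claim. It is also at most $|n-m|\le|\nu|+\frac12$. For $t=1$ this yields $\nu^2\le2|\nu|+\frac54$, so $|\nu|\le\frac52$.
\end{proof}

The Lipschitz property justifies the integration by parts and the differentiations under the integral sign with respect to $t$ that occur below. By i), the growth of $M$ in $t$ is governed by $\nu^2$. The next lemma splits this growth into contributions of the single points.

\begin{lemma}\label{lem2}
For every $t>0$,
$$ \int_0^1\!\int_0^N\nu^2\,du\,dx\ \ge\ \frac1t\sum_{j=1}^NE_j(t) .$$
\end{lemma}

\begin{proof}
Fix $t$ and consider $G(x):=\int_0^N\nu(x,u,t)^3\,du$. The points $x_j$ cut $[0,1]$ into $N+1$ intervals. Inside one of them $D_n(x)=a_n-nx$ with constants $a_n$, and
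$$ a_n-nx-\frac{(n-u)^2}{2t}=a_n-\frac{n^2}{2t}+\frac nt\,(u-tx)-\frac{u^2}{2t} .$$
So the largest maximiser depends only on $u-tx$. It equals $k(u-tx)$ for a step function $k$, and
$$ G(x)=\int_{-tx}^{N-tx}\bigl(k(z)-z-tx\bigr)^3\,dz .$$
The right-hand side is continuous and piecewise polynomial on the closed interval, and its values at the endpoints are those formed with the one-sided limits of the $D_n$. Thus $G$ jumps by $3E_j(t)$ at $x_j$ and is continuous elsewhere. For all but finitely many $x$,
$$ G'(x)=t\,\nu(x,0,t)^3-t\,\nu(x,N,t)^3-3t\int_0^N\nu^2\,du\ \ge\ -3t\int_0^N\nu^2\,du ,$$
because $\nu\ge0$ at $u=0$ and $\nu\le0$ at $u=N$. Finally, $D_n(0)=D_n(1)=0$ for all $n$, and therefore
\[ 0=G(1)-G(0)\ \ge\ 3\sum_{j=1}^NE_j(t)-3t\int_0^1\!\int_0^N\nu^2\,du\,dx . \qedhere \]
\end{proof}

It remains to estimate the contribution of one point.

\begin{lemma}\label{lem3}
Let $T>1$ and $K:=(4BT+\frac14)^{1/2}$. If $K<j<N-K$, then
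$$ \int_1^T\frac{E_j(t)}{t^3}\,dt\ \ge\ \frac{\log T}{4\pi}-\frac{25}8 .$$
\end{lemma}

\begin{proof}
Let $1\le t\le T$, and write $H:=M_j^+-M_j^-$, $\Omega:=\Omega_j(t)$ and $v:=j-u$. Lemma \ref{lem1} i) gives
\begin{equation}\label{H}
\partial_uH=\frac1t\int_{\nu_j^-}^{\nu_j^+}dy,\qquad \partial_tH=\frac1{t^2}\int_{\nu_j^-}^{\nu_j^+}y\,dy .
\end{equation}
Since $|\nu_j^\pm|\le K$ by Lemma \ref{lem1} ii), we are in case (a) at $u=0$ and in case (b) at $u=N$. Hence $H(0,t)=0$ and $H(N,t)=1$, and \eqref{H} shows that $\Omega$ has area exactly $t$.

Put
$$ W(t):=\frac1{2t^2}\iint_\Omega v^2\,dy\,du .$$
By \eqref{H} and an integration by parts,
$$ t\,W(t)=\int_0^N\frac{v^2}2\,\partial_uH\,du=\frac{(N-j)^2}2+\int_0^NvH\,du .$$
So $W$ is Lipschitz on $[1,T]$, and the second formula in \eqref{H} gives
$$tW'(t)+W(t)=\frac1{t^2}\iint_\Omega vy\,dy\,du.$$
Consequently
$$ E_j(t)-t^3W'(t)=\iint_\Omega q\,dy\,du,\qquad q:=y^2-vy+\frac{v^2}2=\Bigl(y-\frac v2\Bigr)^2+\Bigl(\frac v2\Bigr)^2 .$$
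The ellipse $\{q\le s\}$ has area $2\pi s$, so the part of $\Omega$ on which $q>s$ has area at least $t-2\pi s$. It follows that
$$ E_j(t)-t^3W'(t)\ \ge\ \int_0^{t/(2\pi)}(t-2\pi s)\,ds=\frac{t^2}{4\pi} .$$
Dividing by $t^3$ and integrating, we obtain
$$ \int_1^T\frac{E_j(t)}{t^3}\,dt\ \ge\ \frac{\log T}{4\pi}+W(T)-W(1) .$$
Here $W(T)\ge0$. On $\Omega_j(1)$, which has area $1$, we are in case (c), so $|v|\le\frac52$ by Lemma \ref{lem1} ii). Hence $W(1)\le\frac{25}8$.
\end{proof}

\section{Proof of the Theorem}\label{sec3}

It suffices to prove \eqref{main} for large $N$. Moving every point by at most $\varepsilon$ changes each $D_n^*$ by at most $\varepsilon$, so we may take $x_1,\ldots,x_N$ distinct and in $(0,1)$. We may also assume $B\le\log N$, as otherwise there is nothing to prove.

Let $m(u)$ be an integer nearest to $u$. Replacing every $x_i$ by $1-x_i$ turns $D_n(x)$ into $-D_n(1-x)$ for all but finitely many $x$, and does not change $B$. So we may further assume that
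$$ \int_0^1\!\int_0^ND_{m(u)}(x)\,du\,dx\ge0 .$$

Consider the mean value
$$ P(t):=\frac1N\int_0^1\!\int_0^NM(x,u,t)\,du\,dx .$$
We have $P(t)\le B$ for all $t$. Also $P(1)\ge-\frac18$, because $M(x,u,1)\ge D_{m(u)}(x)-\frac18$. For $T>1$, Lemmas \ref{lem1} and \ref{lem2} therefore give
\begin{align*}
B+\frac18\ \ge\ P(T)-P(1)&=\int_1^T\frac1{2Nt^2}\int_0^1\!\int_0^N\nu^2\,du\,dx\,dt\\
&\ge\ \frac1{2N}\sum_{j=1}^N\int_1^T\frac{E_j(t)}{t^3}\,dt .
\end{align*}

Choose $T=N^2/(\log N)^4$, so that $K=O\bigl(N(\log N)^{-3/2}\bigr)$. Lemma \ref{lem3} applies to at least $N-2K-1$ indices $j$, and the remaining terms of the sum are nonnegative. For large $N$ we conclude that
$$ B+\frac18\ \ge\ \frac12\left(1-\frac{2K+1}N\right)\left(\frac{\log T}{4\pi}-\frac{25}8\right)=\frac{\log N}{4\pi}-O(\log\log N) ,$$
with an absolute implied constant. This is \eqref{main}.

Finally, suppose that an infinite sequence satisfies $\limsup nD_n^*/\log n<c$. Then $\max_{n\le N}nD_n^*\le c\log N+O(1)$, and \eqref{main} forces $c\ge1/(4\pi)$. Hence $c^*\ge1/(4\pi)$. \qed

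\end{document}
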